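\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\Apq}{A^{p,q}_\omega}
\newcommand{\Lpq}{L^{p,q}_\omega}

\begin{document}

\title[Duality of mixed norm spaces]{Duality of mixed norm spaces induced by an arbitrary radial weight}
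\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 30H30, 30H35, 46E15, 47G10}
\keywords{Dual space, mixed norm space, radial weight, Bergman projection, BMOA, Lipschitz space}

\begin{abstract}
Given $0<p,q<\infty$ and a radial weight $\omega$, let $A^{p,q}_\omega$ be the space of analytic functions in the unit disc with $\int_0^1M_p^q(r,f)\,r\omega(r)\,dr<\infty$. Moreno and Pel\'aez identified its dual when $\omega$ lies in the one-sided doubling class $\widehat{\mathcal D}$.

We identify the dual for every radial weight and all $0<p,q<\infty$, with constants independent of the weight. For $1<p,q<\infty$ we deduce that an explicit projection of $L^{p,q}_\omega$ onto $A^{p,q}_\omega$ is always bounded, and that the Bergman projection is bounded on $L^{p,q}_\omega$ if and only if $q=2$ or $\omega\in\widehat{\mathcal D}$. We also show that the description of Moreno and Pel\'aez characterizes $\widehat{\mathcal D}$ whenever $p<1$ or $q\notin\{1,2\}$.
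\end{abstract}

\maketitle

\section{Introduction and basic notation}

We write $\D$ for the unit disc, $\T$ for its boundary and $\Hol$ for the analytic functions in $\D$. A radial weight is a function $\om(z)=\om(|z|)\ge0$ with $\om\in L^1([0,1))$. Its tails and moments are
$$\omg(r)=\int_r^1\om(s)\,ds,\qquad \om_x=\int_0^1r^x\om(r)\,dr,$$
and the nondegeneracy condition $\omg>0$ on $[0,1)$ is part of the definition. Let $M_p(r,f)$ be the $L^p$ mean of $f$ on the circle $|z|=r$. For $0<p,q<\infty$, a measurable function $f$ belongs to $\Lpq$ when
$$\|f\|_{\Lpq}^q=\int_0^1M_p^q(r,f)\,r\om(r)\,dr<\infty.$$
The mixed norm space is $\Apq=\Lpq\cap\Hol$, and $p=q$ gives the Bergman space $A^p_\om$. The class $\DD$ is defined by the condition $\sup_{0\le r<1}\omg(r)/\omg(\frac{1+r}2)<\infty$.

Let $X,Y\subset\Hol$ be quasi-normed spaces, and denote Taylor coefficients by $\widehat f(k)$. We say that $X^*\simeq Y$ \emph{under the pairing with coefficients} $a_k>0$ if the formula
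$$L_g(f)=\lim_{r\to1^-}\sum_{k=0}^\infty\widehat f(k)\overline{\widehat g(k)}\,a_kr^k$$
defines a bijection $g\mapsto L_g$ of $Y$ onto the dual $X^*$, and $\|L_g\|$ is comparable to $\|g\|_Y$. The choices $a_k=1$ and $a_k=\om_{2k+1}$ give the $H^2$-pairing $\langle\cdot,\cdot\rangle_{H^2}$ and the $A^2_\om$-pairing. Put $g_\zeta(z)=g(\zeta z)$, and let $q'=q/(q-1)$ if $q>1$ and $q'=\infty$ if $q\le1$. The spaces $X(u,\om)\subset\Hol$ are given by
$$\|g\|^u_{X(u,\om)}=\int_0^1\|g_r\|_X^u\,\om(r)\,dr,\qquad\|g\|_{X(\infty,\om)}=\sup_{0<r<1}\|g_r\|_X\,\omg(r).$$
Building on work of Pavlovi\'c \cite{Pav} and of Pel\'aez and R\"atty\"a \cite{PR}, Moreno and Pel\'aez proved the following result \cite[Theorems~1.1 and~1.2]{MP}. In it $Z_p$ is the Hardy space $H^{p'}$, the space $\BMOA$ or the Bloch space $\B$, according as $p>1$, $p=1$ or $p<1$.

\begin{lettertheorem}\label{th:MP}
Let $\om\in\DD$ and $0<p,q<\infty$. Set $\sigma_k=1$ if $p\ge1$, and $\sigma_k=(\frac1p-1)\int_0^1r^{2k+1}(1-r^2)^{\frac1p-2}dr$ if $p<1$. Then
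\begin{equation}\label{eq:MP}
(\Apq)^*\simeq Z_p(q',\om)\quad\text{with}\quad
a_k=\begin{cases}\sigma_k\,\om_{2k+1},&q>1,\\ \sigma_k\,(\om\,\omg^{1/q})_{2k+1},&q\le1.\end{cases}
\end{equation}
If $1<p,q<\infty$, the Bergman projection $P_\om$ is bounded on $\Lpq$.
\end{lettertheorem}

The hypothesis $\om\in\DD$ cannot simply be deleted. Dostani\'c \cite{Dos} found exponential weights for which $P_\om$ is bounded on $L^p_\om=L^{p,p}_\om$ only when $p=2$. Li and Wang \cite{LW} recently proved that this happens for every $\om\notin\DD$, as conjectured in \cite{PR}. Hence \eqref{eq:MP} fails outside $\DD$ when $1<p=q\ne2$. Other descriptions of the dual are available for Bergman spaces induced by certain smooth, rapidly decreasing weights \cite{AP,CP}.

The purpose of this paper is to describe $(\Apq)^*$ for all $0<p,q<\infty$ with no hypothesis on the radial weight. This requires some changes in \eqref{eq:MP}. First, $X(q',\om)$ is replaced by the space $X[\om,q]$ of those $g\in\Hol$ for which
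$$\|g\|_{X[\om,q]}=\begin{cases}\displaystyle\Big(\int_0^1\|g_{r^{q-1}}\|_X^{q'}\,r\om(r)\,dr\Big)^{1/q'},&q>1,\\[3mm]\displaystyle\sup_{0<r<1}\|g_{r^q}\|_X\,\widetilde\om(r),&q\le1,\end{cases}$$
is finite, where $\widetilde\om(r)=\inf_{x\ge0}r^{-x}\om_{x+1}$.

Second, when $p\le1$ the dyadic structure behind $\BMOA$ and $\B$ is adapted to the weight. For $x\ge0$ put $m(x)=\om_{qx+1}$ and
$$h(x)=\max\big\{s\in[0,x]:m(x-s)\,m(x+s)\le2\,m(x)^2\big\},\qquad\rho(x)=1+h(x).$$
Let $\lambda_{-1}=-\frac12$, $\lambda_0=0$, and for $j\ge0$ let $\rho_j=\rho(\lambda_j)$ and $\lambda_{j+1}=\lambda_j+\rho_j/2$. Fix once and for all a nondecreasing $\Psi\in C^\infty(\R)$ with $\Psi=0$ on $(-\infty,0]$ and $\Psi=1$ on $[1,\infty)$. The functions
$$\psi_j(x)=\Psi\Big(\frac{x-\lambda_{j-1}}{\lambda_j-\lambda_{j-1}}\Big)-\Psi\Big(\frac{x-\lambda_j}{\lambda_{j+1}-\lambda_j}\Big),\qquad j\ge0,$$
form a partition of unity on $[0,\infty)$. For a function $b$ on $[0,\infty)$ we write $b(D)g(z)=\sum_kb(k)\widehat g(k)z^k$. The spaces $\BMOA_\rho$ and $\Lambda^\alpha_\rho$, $\alpha>0$, are defined by the norms
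\begin{align*}
\|g\|_{\BMOA_\rho}^2&=\sup_I\frac1{|I|}\int_I\sum_{j:\,\rho_j|I|\ge1}|\psi_j(D)g|^2,\\
\|g\|_{\Lambda^\alpha_\rho}&=\sup_{j\ge0}\rho_j^\alpha\,\|\psi_j(D)g\|_{H^\infty}.
\end{align*}
Here $I$ runs over the arcs of $\T$. Lengths, integrals and convolutions $\ast$ on $\T$ are always normalized so that $|\T|=1$.

\begin{theorem}\label{th:main}
Let $\om$ be any radial weight and $0<p,q<\infty$. Consider the pairing with coefficients $\om_{qk+1}$ if $q>1$, and $(\om_{qk+1})^{1+\frac1q}$ if $q\le1$. Under this pairing:
\begin{enumerate}
\item[(i)] if $1<p<\infty$, then $(\Apq)^*\simeq H^{p'}[\om,q]$;
\item[(ii)] if $p=1$, then $(\Apq)^*\simeq\BMOA_\rho[\om,q]$;
\item[(iii)] if $0<p<1$, then $(\Apq)^*\simeq\Lambda_\rho^{1/p-1}[\om,q]$.
\end{enumerate}
The constants in the equivalences of norms depend only on $p$ and $q$.
\end{theorem}

For $1<p,q<\infty$ the dual is thus always a mixed norm space. Indeed, a change of variable gives $H^{p'}[\om,q]=A^{p',q'}_\nu$, where $\nu(r)=(q'-1)r^{2q'-4}\om(r^{q'-1})$ is integrable over $\D$.

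We shall see in Lemma~\ref{le:three} that $\rho(x)$ is comparable to $1+x$ exactly when $\om\in\DD$. In that case $\{\psi_j\}$ is a Littlewood--Paley partition, and the two norms above are the usual Littlewood--Paley norms of $\BMOA$ (compare \cite{FJ}) and of the Lipschitz space dual to $H^p$ \cite{DRS}. By contrast, the weight $\om(e^{-u})=u^{-3/2}e^{-1/(4u)}$ has moments $2\sqrt\pi\,e^{-\sqrt{x+1}}$, so that $\rho(x)$ is comparable to $(1+x)^{3/4}$.

To prove Theorem~\ref{th:main} we inscribe a polygon in the graph of the convex function $\log m$. Its slopes give radii at which all the norms involved can be sampled, and its sides give blocks of frequencies. This reduces the theorem to a duality statement for a single block. Block decompositions valid for general radial weights go back to Lusky \cite{Lus} for weighted sup-norms, and to Harutyunyan and Lusky \cite{HL} for $A^1_\om$. See \cite{BLT} for $A^p_\om$ with $1<p<\infty$. Proposition~\ref{pr:dec} follows their idea, and we prove it in full because we need all $p,q>0$. A block may be very short compared with its distance to the origin, so for $p\le1$ both of its ends have to be treated as the origin is treated in $H^p$. The function $\rho$ records this. A similar splitting of a frequency band occurs in Rochberg's work on the Paley--Wiener space \cite{Roch}.

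As an application, we consider for $1<q<\infty$ the operator
$$P_{\om,q}F(z)=\sum_{k=0}^\infty\frac{z^k}{2\om_{qk+1}}\int_\D F(\zeta)\,\overline\zeta^{\,k}|\zeta|^{(q-2)k}\om(\zeta)\,dA(\zeta),$$
where $dA$ is normalized area measure. Note that $P_{\om,2}=P_\om$. On $L^q_\om$ this is the monomial basis projection of Chakrabarti and Edholm \cite{CE}. They proved its boundedness on monomial polyhedra and described duals there by means of the map $\zeta\mapsto\zeta|\zeta|^{q-2}$. For $p=q>1$, the pairing in Theorem~\ref{th:main} is theirs.

\begin{theorem}\label{th:proj}
Let $\om$ be any radial weight and $1<p,q<\infty$. Then:
\begin{enumerate}
\item[(i)] $P_{\om,q}$ is a projection of $\Lpq$ onto $\Apq$, with norm bounded by a constant depending only on $p$ and $q$;
\item[(ii)] $P_\om$ is bounded on $\Lpq$ if and only if $q=2$ or $\om\in\DD$.
\end{enumerate}
\end{theorem}

For $p=q$, part (ii) is the theorem of \cite{LW,PR}. The general statement shows that the obstruction comes from the radial exponent alone. The last result shows that the changes made to \eqref{eq:MP} are needed.

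\begin{theorem}\label{th:sharp}
Let $0<p,q<\infty$.
\begin{enumerate}
\item[(i)] If $p<1$ or $q\notin\{1,2\}$, then a radial weight $\om$ satisfies \eqref{eq:MP} if and only if $\om\in\DD$.
\item[(ii)] If $p>1$ and $q=2$, then every radial weight satisfies \eqref{eq:MP}.
\item[(iii)] If $p=1$ and $q=2$, then \eqref{eq:MP} fails for some radial weight. Thus $\BMOA_\rho$ cannot be replaced by $\BMOA$ in Theorem~\ref{th:main}.
\end{enumerate}
\end{theorem}

When $q=1\le p$ or $(p,q)=(1,2)$, we do not characterize the weights for which the dual, given by Theorem~\ref{th:main}, also takes the particular form \eqref{eq:MP}.

Section~\ref{s:back} contains the results on weights and decomposition norms. Theorem~\ref{th:main} is proved in Section~\ref{s:main}, and Theorems~\ref{th:proj} and~\ref{th:sharp} in Section~\ref{s:proj}. Theorem~\ref{th:MP} is used only for the sufficiency of $\om\in\DD$ in these last two theorems.

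We write $a\lesssim b$ or $b\gtrsim a$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. In Sections~\ref{s:back} and~\ref{s:main} the constant $C$ may depend on $p$, $q$ and on orders of differentiation or decay, but never on $\om$.

\section{Background}\label{s:back}

Fix $0<p,q<\infty$ and a radial weight $\om$. Let $Y_p$ be $H^{p'}$, $\BMOA_\rho$ or $\Lambda_\rho^{1/p-1}$, according as $p>1$, $p=1$ or $p<1$. Set
$$\tau=\begin{cases}1/q',&q>1,\\1,&q\le1,\end{cases}\qquad\gamma=\frac1q+\tau,\qquad\alpha=\max\Big\{0,\frac1p-1\Big\}.$$
The pairing of Theorem~\ref{th:main} has coefficients $m(k)^\gamma$. The spectrum of a polynomial $F$ is the set $\{k:\widehat F(k)\ne0\}$.

\subsection{Radial weights}

Let $\mu$ be the image of $r\om(r)\,dr$ under $t=-q\log r$. Then $m(\zeta)=\int_0^\infty e^{-\zeta t}d\mu(t)$ is analytic for $\operatorname{Re}\zeta>0$, and $|m(\zeta)|\le m(\operatorname{Re}\zeta)$. The function $\Phi=\log m$ is continuous, strictly decreasing and strictly convex on $[0,\infty)$, and it tends to $-\infty$. Since $m(x)\ge r^{qx+1}\omg(r)$ for every $r<1$,
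\begin{equation}\label{eq:subexp}
\lim_{x\to\infty}\Phi(x)/x=0.
\end{equation}

Fix $a\ge0$. The largest vertical distance between $\Phi$ and its chord over $[a,b]$ is continuous in $b$ and tends to $0$ as $b\to a$. It tends to $\infty$ as $b\to\infty$, because the slope of the chord tends to $0$ and $\Phi$ is unbounded. We can therefore choose $0=x_0<x_1<\cdots$ so that the affine function $\ell_n(x)=c_n-t_nx$ which agrees with $\Phi$ at $x_n$ and $x_{n+1}$ satisfies
$$\max_{[x_n,x_{n+1}]}(\ell_n-\Phi)=4.$$
Let $y_n$ be the point where this maximum is attained. Since $\Phi(x_n)-\Phi(x_{n+1})\ge4$, we have $x_n\to\infty$. By \eqref{eq:subexp}, $t_n$ decreases strictly to $0$. Convexity gives
\begin{equation}\label{eq:chord}
\Phi\ge\ell_n-4\ \text{ on }[0,\infty),\qquad\Phi\ge\ell_n\ \text{ on }[0,\infty)\setminus(x_n,x_{n+1}).
\end{equation}
Put $t_{-1}=\infty$ and $w_n=1/(t_{n-1}-t_n)$, so that $w_0=0$ and
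\begin{equation}\label{eq:corner}
\ell_n(x)-\ell_{n-1}(x)=\frac{x-x_n}{w_n},\qquad n\ge1.
\end{equation}
The blocks and their enlargements are
$$J_n=[x_n,\,x_{n+1}+w_{n+1}],\qquad J_n^*=[x_n-w_n,\,x_{n+1}+2w_{n+1}].$$

\begin{lemma}\label{le:polygon}
The following statements hold:
\begin{enumerate}
\item[(i)] $4w_n\le\min\{x_n-x_{n-1},\,x_{n+1}-x_n\}$ for $n\ge1$;
\item[(ii)] $J_n^*\subset[0,\infty)$, and $-4\le\Phi-\ell_n\le2$ on $J_n^*$;
\item[(iii)] $\ell_i-\ell_n\le9-4|i-n|$ on $J_n$, for all $i,n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, $(\ell_n-\ell_{n-1})(y_n)\ge4$ and $(\ell_{n-1}-\ell_n)(y_{n-1})\ge4$. So (i) follows from \eqref{eq:corner}. By (i) and \eqref{eq:corner}, we have $\Phi\le\ell_{n-1}\le\ell_n+1$ on the part of $J_n^*$ to the left of $x_n$, and $\Phi\le\ell_{n+1}\le\ell_n+2$ on the part to the right of $x_{n+1}$. This gives (ii).

Let $x\in J_n$. If $i<n$, then $(\ell_n-\ell_i)(x)=\sum_{k=i+1}^n(x-x_k)/w_k$. All the terms are nonnegative, and those with $k<n$ are at least $4$. If $i>n$, then $(\ell_i-\ell_n)(x)=\sum_{k=n+1}^i(x-x_k)/w_k$. Here the first term is at most $1$, the second at most $0$, and the others at most $-4$. This proves (iii).
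\end{proof}

The next lemma replaces $\mu$ by a discrete measure. Let $v(t)=\inf_{x\ge0}e^{xt}m(x)$, and note that $v(-q\log r)=\widetilde\om(r)$.

\begin{lemma}\label{le:sampling}
Let $F:(0,\infty)\to(0,\infty)$ be nonincreasing, with $\log F$ convex. Then, with absolute constants,
$$\int_0^\infty F\,d\mu\asymp\sum_{n=0}^\infty e^{c_n}F(t_n),\qquad\sup_{t>0}F(t)v(t)\asymp\sup_{n\ge0}e^{c_n}F(t_n).$$
\end{lemma}

\begin{proof}
Write $A_n=e^{c_n}F(t_n)$ and $A_{-1}=0$. Then
$$F(t)\,e^{x_nt}m(x_n)\le\max\{A_{n-1},A_n\},\qquad t_n\le t<t_{n-1}.$$
Indeed, for $n\ge1$ the left side is log-convex and takes the values $A_n$ and $A_{n-1}$ at the endpoints, and for $n=0$ it is nonincreasing. Integrating against the probability measure $\mu_{x_n}$, where $d\mu_x=e^{-xt}d\mu/m(x)$, gives $\int F\,d\mu\le2\sum A_n$. The same inequality gives $\sup Fv\le\sup A_n$. Since $v(t_n)=e^{c_n-4}$, the second equivalence follows.

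It remains to bound $\sum A_n$. If $x\notin(x_n,x_{n+1})$, then \eqref{eq:chord} yields
$$\int e^{(y_n-x)(t_n-t)}d\mu_x(t)=\exp\big((\Phi-\ell_n)(y_n)-(\Phi-\ell_n)(x)\big)\le e^{-4}.$$
Consequently
\begin{equation}\label{eq:tails}
\mu_x\big((0,t_n]\big)\le e^{-4}\ \text{ if }x\le x_n,\qquad\mu_x\big([t_n,\infty)\big)\le e^{-4}\ \text{ if }x\ge x_{n+1}.
\end{equation}
Fix $n$. By log-convexity there is $y\ge0$ with $F(t)\ge F(t_n)e^{y(t_n-t)}$ for all $t$. Let $x$ be the point of $[x_n,x_{n+1}]$ nearest to $y$. Let $S$ be $(t_n,t_{n-1})$, $(t_{n+1},t_{n-1})$ or $(t_{n+1},t_n)$, according as $y<x$, $y=x$ or $y>x$. In each case $y(t_n-t)\ge x(t_n-t)$ on $S$, and $\mu_x(S)\ge\frac12$ by \eqref{eq:tails}. Hence
$$\int_{t_{n+1}}^{t_{n-1}}F\,d\mu\ge F(t_n)\,e^{xt_n}m(x)\,\mu_x(S)\ge\tfrac12e^{-4}A_n.$$
Summing over $n$ completes the proof.
\end{proof}

\subsection{The function $\rho$}

For $0\le s\le x$ let
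$$\Delta(x,s)=\Phi(x+s)+\Phi(x-s)-2\Phi(x)=\int_0^\infty(s-|y-x|)_+\,\Phi''(y)\,dy.$$
This is convex and increasing in $s$ and vanishes at $s=0$, and $h(x)$ is the largest $s$ with $\Delta(x,s)\le\log2$. If $s=h(x)-|x-x'|>0$, then $s\le x'$ and the integral formula gives $\Delta(x',s)\le\Delta(x,h(x))$. Thus $h$ and $\rho$ are $1$-Lipschitz.

Let $S_j=[\lambda_{j-1},\lambda_{j+1}]\cap[0,\infty)$, so that $\psi_j=0$ on $[0,\infty)\setminus S_j$. The Lipschitz property gives
\begin{equation}\label{eq:slow}
\tfrac12\rho_j\le\rho_{j+1}\le\tfrac32\rho_j,\qquad\tfrac13\rho_j\le\rho\le3\rho_j\ \text{ on }S_j.
\end{equation}
Hence $S_j$ has length at most $\frac32\rho_j$, we have $|\psi_j^{(i)}|\lesssim\rho_j^{-i}$ for each $i$, and
\begin{equation}\label{eq:monomial}
\|z^k\|_{Y_p}\lesssim\rho(k)^\alpha\le(k+1)^\alpha.
\end{equation}

Let $d_n(x)$ be the distance from $x$ to the nearer endpoint of $J_n^*$. Set
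$$\Gamma_n=\{j:S_j\cap J_n\ne\emptyset\},\qquad a_n^-=\lfloor x_n-w_n\rfloor,\qquad a_n^+=\lceil x_{n+1}+2w_{n+1}\rceil.$$

\begin{lemma}\label{le:whitney}
For every $n\ge0$ the following statements hold:
\begin{enumerate}
\item[(i)] $h(x_n)\le9w_n$, and $\frac1{18}d_n\le h\le10\,d_n$ on $J_n$;
\item[(ii)] $\Gamma_n$ is a disjoint union $\Gamma_n^-\cup\Gamma_n^+$, where $|y-a_n^\pm|\le57\rho_j$ whenever $j\in\Gamma_n^\pm$ and $y\in S_j$;
\item[(iii)] $\#\{j\in\Gamma_n:R\le\rho_j\le2R\}\lesssim1$ for all $R>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$, the bounds $\Phi(x_n+s)\ge\ell_n(x_n+s)-4$ and $\Phi(x_n-s)\ge\ell_{n-1}(x_n-s)-4$ give $\Delta(x_n,s)\ge s/w_n-8$. So $h(x_n)\le9w_n$, which also holds for $n=0$. For $x\in J_n$ it follows that
$$h(x)\le\min\{9w_n+x-x_n,\ 9w_{n+1}+|x-x_{n+1}|\}\le10\,d_n(x).$$
By Lemma~\ref{le:polygon}(ii), $\Delta(x,d_n(x))\le12$. Convexity then gives $\Delta(x,d_n(x)/18)\le\frac23<\log2$, and (i) is proved.

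If $x\in S_j\cap J_n$, then $d_n(x)\le18h(x)\le54\rho_j$, and (ii) follows. For the indices counted in (iii), the intervals $(\lambda_j,\lambda_{j+1})$ are disjoint, have length at least $R/2$, and lie within $114R$ of $a_n^-$ or of $a_n^+$. This proves (iii).
\end{proof}

\subsection{Hardy spaces and multipliers}

We norm $\BMOA$ by $|g(0)|+\sup_I(|I|^{-1}\int_I|g-g_I|^2)^{1/2}$, where $g_I$ is the mean of $g$ over $I$. The following classical results are due, in order, to Hardy, M.~Riesz, Fefferman, and Hardy and Littlewood. See \cite[Chapters~1, 4 and~5]{Duren} and \cite[Chapter~VI]{Gar}.

\begin{lettertheorem}\label{th:classical}
Let $F\ne0$ and $G$ be polynomials.
\begin{enumerate}
\item[(i)] If $0<p<\infty$, then $u\mapsto\log M_p(e^u,F)$ is nondecreasing and convex.
\item[(ii)] If $1<p<\infty$, the maps $\beta\mapsto\sum_{k=0}^l\widehat\beta(k)z^k$ are bounded from $L^p(\T)$ to $H^p$, uniformly in $l$.
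\item[(iii)] $|\langle F,G\rangle_{H^2}|\lesssim\|F\|_{H^1}\|G\|_{\BMOA}$.
\item[(iv)] If $0<p<1$, then $\int_0^1(1-r)^{\frac1p-2}M_1(r,F)\,dr\lesssim\|F\|_{H^p}$.
\end{enumerate}
\end{lettertheorem}

For $R\ge1$ and an integer $N\ge2$, let $K_{R,N}(e^{i\theta})=R(1+R|\theta|)^{-N}$, $|\theta|\le\pi$. If $\eta\in C^N(\R)$ satisfies $|\eta(x)|+R^N|\eta^{(N)}(x)|\lesssim(1+|x-\xi|/R)^{-2}$ for some $\xi\in\R$, then
\begin{equation}\label{eq:kernel}
\Big|\sum_{k\in\mathbb Z}\eta(k)e^{ik\theta}\Big|\lesssim K_{R,N}(e^{i\theta}).
\end{equation}
Indeed, the sum is $O(R)$, and $N$ summations by parts show that it is $O(R^{1-N}|\theta|^{-N})$.

We localize to the blocks by means of
$$\varphi_n(x)=\sin\Big(\frac\pi2\Psi\Big(\frac{x-x_n}{w_n}\Big)\Big)\cos\Big(\frac\pi2\Psi\Big(\frac{x-x_{n+1}}{w_{n+1}}\Big)\Big),\qquad x\ge0,$$
where the first factor is $1$ if $n=0$. By Lemma~\ref{le:polygon}(i), $\varphi_n$ vanishes off $J_n$ and $\sum_n\varphi_n^2=1$. Define
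$$b_n=\varphi_n\,e^{\gamma(\Phi-\ell_n)},\qquad b_n^*=\varphi_n^2\,e^{-\gamma(\Phi-\ell_n)}.$$

\begin{lemma}\label{le:symbol}
Let $b$ be $b_n$ or $b_n^*$. Then the supremum and the total variation of $b$ on $[0,\infty)$ are $\lesssim1$. For each $N\ge2$, the polynomials $B_j(z)=\sum_{k\ge0}\psi_j(k)b(k)z^k$ satisfy $|B_j|\lesssim K_{\rho_j,N}$ on $\T$, and $B_j=0$ unless $j\in\Gamma_n$.
\end{lemma}

\begin{proof}
The first assertion holds because $\varphi_n$ has variation at most $2$, while $\Phi-\ell_n$ is convex with values in $[-4,2]$ on $J_n$.

The analytic function $G=me^{-\ell_n}$ satisfies $|G(\zeta)|\le e^2$ when $\operatorname{Re}\zeta\in J_n^*$, and $G\ge e^{-4}$ on $J_n$. Cauchy's estimates, the chain rule and Lemma~\ref{le:whitney}(i) give $|(G^{\pm\gamma})^{(i)}|\lesssim d_n^{-i}\lesssim h^{-i}$ on $J_n\setminus\{0\}$. Also $|\varphi_n^{(i)}|\lesssim h^{-i}$, since $h\le10w_l$ on $[x_l,x_l+w_l]$ for every $l$. Therefore $|b^{(i)}|\lesssim h^{-i}$ on $(0,\infty)$.

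If $\rho_j>6$, then $h\ge\rho/2\ge\rho_j/6$ on $S_j$ by \eqref{eq:slow}, and in particular $0\notin S_j$. So $\psi_jb$, extended by zero, satisfies the hypothesis of \eqref{eq:kernel} with $R=\rho_j$. If $\rho_j\le6$, then $B_j$ has at most ten nonzero coefficients, each $\lesssim1$, and the estimate is immediate. The last assertion follows from the supports.
\end{proof}

\subsection{Decomposition norm results}

In this subsection $X$ stands for $H^p$, $Y_p$ or $\BMOA$.

\begin{lemma}\label{le:convex}
If $0\ne f\in\Hol$, then $u\mapsto\log\|f_{e^u}\|_X$ is finite, nondecreasing and convex on $(-\infty,0)$. If $f$ is a polynomial with spectrum in $[a,b]$, this function is convex on $\R$ and its difference quotients lie in $[a,b]$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial. For $X=H^p$, convexity is Theorem~\ref{th:classical}(i). In the other cases $\|\cdot\|_X$ is a rotation invariant norm, so $\zeta\mapsto\log\|f_\zeta\|_X$ is radial and subharmonic, and hence convex in $\log|\zeta|$. The limiting slopes at $-\infty$ and $+\infty$ are the least and the greatest element of the spectrum. For general $f$ and $r<1$, the Taylor series of $f_r$ converges in $X$, because $\|z^k\|_X$ grows at most polynomially. So we may pass to the limit.
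\end{proof}

Let $\PP_n$ be the space of polynomials with spectrum in $J_n$, which may be $\{0\}$. For $s\in\R$ put
$$E_n^sf(z)=\sum_{k=0}^\infty e^{s\ell_n(k)}\widehat f(k)z^k=e^{sc_n}f(e^{-st_n}z).$$
For $s<0$ this operator is applied only to polynomials.

\begin{proposition}\label{pr:dec}
Let $f,g\in\Hol$, and let $F_n\in\PP_n$ vanish for all but finitely many $n$. Then:
\begin{enumerate}
\item[(i)] $\|f\|_{\Apq}\asymp\big\|\{\|E_n^{1/q}f\|_{H^p}\}\big\|_{\ell^q}$ and $\|g\|_{X[\om,q]}\asymp\big\|\{\|E_n^\tau g\|_X\}\big\|_{\ell^{q'}}$;
\item[(ii)] $\big\|\sum_nE_n^{-1/q}F_n\big\|_{\Apq}\lesssim\big\|\{\|F_n\|_{H^p}\}\big\|_{\ell^q}$;
\item[(iii)] $\big\|\sum_nE_n^{-\tau}F_n\big\|_{Y_p[\om,q]}\lesssim\big\|\{\|F_n\|_{Y_p}\}\big\|_{\ell^{q'}}$;
\item[(iv)] $\big\|\{\|\varphi_n(D)E_n^{1/q}f\|_{H^p}\}\big\|_{\ell^q}\lesssim\|f\|_{\Apq}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:convex} we may apply Lemma~\ref{le:sampling} to $\|f_{e^{-t/q}}\|_{H^p}^q$, to $\|g_{e^{-t/q'}}\|_X^{q'}$ if $q>1$, and to $\|g_{e^{-t}}\|_X$ if $q\le1$. This gives (i).

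For $s>0$, Lemmas~\ref{le:convex} and~\ref{le:polygon}(iii) give
$$\|E_i^sE_n^{-s}F_n\|_X\le\max_{J_n}e^{s(\ell_i-\ell_n)}\,\|F_n\|_X\le e^{s(9-4|i-n|)}\|F_n\|_X.$$
With $u=\min\{1,p,q\}$, the quantity $\|\cdot\|_X^u$ is subadditive. Hence
$$\Big\|E_i^s\sum_nE_n^{-s}F_n\Big\|_X^u\le\sum_ne^{us(9-4|i-n|)}\|F_n\|_X^u.$$
Now (ii) and (iii) follow from (i) and Young's inequality in $\ell^{q/u}$ and $\ell^{q'/u}$.

We turn to (iv). For $n\ge1$ let
$$G_n=E_{n-1}^{1/(2q)}E_n^{1/(2q)}f,\qquad A_n=\max\big\{\|E_{n-1}^{1/q}f\|_{H^p},\|E_n^{1/q}f\|_{H^p}\big\}.$$
The functions
$$\eta_-(x)=\big(1-\sin(\tfrac\pi2\Psi(x))\big)e^{x/(2q)},\qquad\eta_+(x)=\big(1-\cos(\tfrac\pi2\Psi(x))\big)e^{-x/(2q)}$$
belong to the Schwartz class. At every point, one of the two factors of $\varphi_n$ equals $1$. Hence \eqref{eq:corner} gives
$$\varphi_n(D)E_n^{1/q}f=E_n^{1/q}f-\eta_-\Big(\frac{D-x_n}{w_n}\Big)G_n-\eta_+\Big(\frac{D-x_{n+1}}{w_{n+1}}\Big)G_{n+1},$$
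with the term containing $\eta_-$ omitted when $n=0$. By (i), it suffices to prove
\begin{equation}\label{eq:cut}
\Big\|\eta_\pm\Big(\frac{D-x_n}{w_n}\Big)G_n\Big\|_{H^p}\lesssim A_n,\qquad n\ge1.
\end{equation}

Let $R=\lceil w_n\rceil$, and fix $N\ge2$ with $Np>1$. On $\T$, the function in \eqref{eq:cut} has modulus $\lesssim K_{R,N}\ast|G_n|$. This follows from \eqref{eq:kernel} if $w_n\ge1$, and from $\sum_k|\eta_\pm((k-x_n)/w_n)|\lesssim1$ if $w_n<1$.

The function $U(\zeta)=|e^{-x_n\zeta}G_n(e^\zeta)|^p$ is subharmonic and $2\pi i$-periodic in a neighbourhood of the strip $|\operatorname{Re}\zeta|\le1/(2qw_n)$. By \eqref{eq:corner}, its means on the two edges are $\|E_{n-1}^{1/q}f\|_{H^p}^p$ and $\|E_n^{1/q}f\|_{H^p}^p$. By Lemma~\ref{le:convex}, its mean on every vertical line of the strip is at most $A_n^p$. In particular $\|G_n\|_{H^p}\le A_n$, which proves \eqref{eq:cut} for $p\ge1$.

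Let $p<1$. Divide $\T$ into $R$ equal arcs $I_l$, and put $s_l=\max_{I_l}|G_n|$. Apply the sub-mean value inequality to $U$ on discs of radius $1/(2qR)$, centred at points of the imaginary axis where these maxima are attained. The discs lie in $|\operatorname{Re}\zeta|\le1/(2qR)$ and have bounded overlap modulo $2\pi i$. Thus
$$\sum_ls_l^p\lesssim R^2\int_{-1/(2qR)}^{1/(2qR)}\int_0^{2\pi}U(x+i\theta)\,d\theta\,dx\lesssim RA_n^p.$$
On $I_l$ we have $K_{R,N}\ast|G_n|\lesssim\sum_{l'}(1+d(l,l'))^{-N}s_{l'}$, where $d$ is the cyclic distance. Therefore
$$\int_\T(K_{R,N}\ast|G_n|)^p\lesssim\frac1R\sum_{l,l'}(1+d(l,l'))^{-Np}s_{l'}^p\lesssim A_n^p,$$
which is \eqref{eq:cut}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

The theorem will be deduced from the following duality statement for one block.

\begin{proposition}\label{pr:local}
Let $n\ge0$.
\begin{enumerate}
\item[(a)] If $F\in\PP_n$ and $g\in Y_p$, then $|\langle F,b_n(D)g\rangle_{H^2}|\lesssim\|F\|_{H^p}\|g\|_{Y_p}$.
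\item[(b)] If $H\in\PP_n$ and $|\langle F,H\rangle_{H^2}|\le\|F\|_{H^p}$ for all $F\in\PP_n$, then $\|b_n^*(D)H\|_{Y_p}\lesssim1$.
\end{enumerate}
\end{proposition}

We prove it separately in the three ranges of $p$. Let $B_j$ and $B_j^*$ be the polynomials of Lemma~\ref{le:symbol} for $b_n$ and $b_n^*$. In (a) we assume that $\|g\|_{Y_p}=1$. In (b), if $p\ge1$, the Hahn--Banach theorem provides $\beta$ with
\begin{equation}\label{eq:HB}
\|\beta\|_{L^{p'}(\T)}\le1,\qquad\widehat\beta(k)=\widehat H(k)\ \text{ for all integers }k\in J_n.
\end{equation}

\subsection{Proof of Proposition~\ref{pr:local}. Case $1<p<\infty$}

Let $b$ be $b_n$ or $b_n^*$. Summation by parts, Theorem~\ref{th:classical}(ii) and the bound on the variation of $b$ give
$$\Big\|\sum_{k\ge0}b(k)\widehat\beta(k)z^k\Big\|_{H^{p'}}\lesssim\|\beta\|_{L^{p'}(\T)},\qquad\beta\in L^{p'}(\T).$$
So (a) follows from H\"older's inequality, and (b) from \eqref{eq:HB}.\qed

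\subsection{Proof of Proposition~\ref{pr:local}. Case $p=1$}

We begin with a reduction of (a) that is valid for all $p\le1$. Put $g_j=\psi_j(D)g$, $g_{-1}=0$ and $u_j=\psi_j(D)b_n(D)g\in\PP_n$. Since $\psi_{j-1}+\psi_j+\psi_{j+1}=1$ on $S_j$, with $\psi_{-1}=0$,
\begin{equation}\label{eq:uj}
u_j=B_j\ast(g_{j-1}+g_j+g_{j+1}).
\end{equation}
The maps $T^-F(z)=z^{-a_n^-}F(z)$ and $T^+F(z)=z^{a_n^+}F(1/z)$ send $\PP_n$ into the polynomials. They preserve all Hardy norms and the $H^2$-pairing. Hence
\begin{equation}\label{eq:split}
\langle F,b_n(D)g\rangle_{H^2}=\sum_{\pm}\sum_{j\in\Gamma_n^\pm}\langle T^\pm F,T^\pm u_j\rangle_{H^2}.
\end{equation}
Fix a sign and write $T=T^\pm$, $\Gamma=\Gamma_n^\pm$. By Lemma~\ref{le:whitney}(ii),
\begin{equation}\label{eq:degree}
\deg Tu_j\le57\rho_j,\qquad j\in\Gamma.
\end{equation}

Now let $p=1$ and $K_R=K_{R,2}$. Given $R\ge1$, divide $\T$ into $\max\{1,\lfloor R/2\rfloor\}$ equal arcs $I$. Then $|I|\asymp1/R$, we have $\sum_I\max_IK_R\lesssim R$ for any position of the arcs, and $\rho_i|I|\ge1$ whenever $\rho_i\ge R/2$. The definition of $\BMOA_\rho$ therefore gives
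$$K_R\ast\sum_{\rho_i\ge R/2}|g_i|^2\lesssim1\quad\text{on }\T.$$
By \eqref{eq:uj}, Lemma~\ref{le:symbol} and the Cauchy--Schwarz inequality, $|u_j|^2\lesssim K_{\rho_j}\ast\sum_{|i-j|\le1}|g_i|^2$. Moreover $\rho_i\ge\rho_j/2$ for $|i-j|\le1$, and $K_R\ast K_{R'}\lesssim K_R$ for $R'\ge R$. Since $K_R$ is even, we conclude that
\begin{equation}\label{eq:carleson}
\|Tu_j\|_{H^\infty}\lesssim1,\qquad K_R\ast\sum_{\rho_j\ge R}|Tu_j|^2\lesssim1\quad\text{on }\T,\quad R\ge1.
\end{equation}

By \eqref{eq:split} and Theorem~\ref{th:classical}(iii), part (a) will follow once $V=\sum_{j\in\Gamma}Tu_j$ is shown to satisfy $\|V\|_{\BMOA}\lesssim1$. Let $I$ be an arc with centre $\zeta$, and let $R=1/|I|$. Write $V=V_1+V_2$, where $V_1$ collects the terms with $\rho_j<R$. Bernstein's inequality, \eqref{eq:degree}, \eqref{eq:carleson} and Lemma~\ref{le:whitney}(iii) give
$$\|V_1'\|_{H^\infty}\lesssim\sum_{j\in\Gamma,\ \rho_j<R}\rho_j\lesssim R.$$
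So the oscillation of $V_1$ on $I$ is $\lesssim1$.

To treat $V_2$, let $Q(z)=\lfloor R\rfloor^{-1}\sum_{0\le k<\lfloor R\rfloor}(\overline\zeta z)^k$. Then $|Q|\ge2/\pi$ on $I$, and $R|Q(z)|^2\lesssim K_R(\overline\zeta z)$ on $\T$. Suppose that $\rho_i,\rho_j\ge R$ and that the spectra of $Q\,Tu_i$ and $Q\,Tu_j$ meet. Then $S_i$ and $S_j$ are at distance at most $R$, so $\rho_i/3\le3\rho_j+R\le4\rho_j$, and symmetrically. By Lemma~\ref{le:whitney}(iii), these spectra have bounded overlap as $j$ runs over the indices in $V_2$. Parseval's identity and \eqref{eq:carleson} now give
$$\frac1{|I|}\int_I|V_2|^2\lesssim R\,\|QV_2\|_{H^2}^2\lesssim\sum_{j\in\Gamma,\ \rho_j\ge R}R\,\|Q\,Tu_j\|_{H^2}^2\lesssim1.$$
For $I=\T$ we have $V=V_2$, so also $|V(0)|\lesssim1$. This proves (a).

For (b), take $\beta$ as in \eqref{eq:HB}, so that $\psi_j(D)b_n^*(D)H=B_j^*\ast\beta$. Given an arc $I$, let $\beta_1=\beta\chi_{3I}$ and $\beta_2=\beta-\beta_1$, where $3I$ is the concentric arc of length $\min\{1,3|I|\}$. Since $\sum_j(\psi_jb_n^*)^2\lesssim1$, Parseval's identity gives $\sum_j\|B_j^*\ast\beta_1\|_{L^2}^2\lesssim|I|$. On $I$, Lemma~\ref{le:symbol} gives $|B_j^*\ast\beta_2|\lesssim(\rho_j|I|)^{-1}$. Therefore, by Lemma~\ref{le:whitney}(iii),
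$$\frac1{|I|}\int_I\sum_{\rho_j|I|\ge1}|B_j^*\ast\beta|^2\lesssim1+\sum_{j\in\Gamma_n,\ \rho_j|I|\ge1}(\rho_j|I|)^{-2}\lesssim1.$$
This proves (b).\qed

\subsection{Proof of Proposition~\ref{pr:local}. Case $0<p<1$}

We keep the notation of \eqref{eq:uj}--\eqref{eq:degree}. By \eqref{eq:uj} and Lemma~\ref{le:symbol}, $\|u_j\|_{H^\infty}\lesssim\rho_j^{-\alpha}$. Let $r_i=1-2^{-i-1}$. If $j\in\Gamma$ and $2^i\le\rho_j<2^{i+1}$, then \eqref{eq:degree} gives
$$\|(Tu_j)_{1/r_i}\|_{H^\infty}\le r_i^{-57\rho_j}\|u_j\|_{H^\infty}\lesssim2^{-i\alpha}.$$
Since $\langle TF,Tu_j\rangle_{H^2}=\langle(TF)_{r_i},(Tu_j)_{1/r_i}\rangle_{H^2}$, Lemma~\ref{le:whitney}(iii) and Theorem~\ref{th:classical}(iv) yield
\begin{align*}
\sum_{j\in\Gamma}|\langle TF,Tu_j\rangle_{H^2}|&\lesssim\sum_{i=0}^\infty2^{-i\alpha}M_1(r_i,TF)\\
&\lesssim\int_0^1(1-r)^{\frac1p-2}M_1(r,TF)\,dr\lesssim\|F\|_{H^p}.
\end{align*}
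Together with \eqref{eq:split}, this proves (a).

For (b), let $\zeta\in\T$ and test with $F(z)=B_j^*(\overline\zeta z)$, which belongs to $\PP_n$. Lemma~\ref{le:symbol} with $Np>1$ gives
$$|\psi_j(D)b_n^*(D)H(\zeta)|=|\langle F,H\rangle_{H^2}|\le\|B_j^*\|_{H^p}\lesssim\rho_j^{1-\frac1p},$$
as required.\qed

\subsection{End of the proof of Theorem~\ref{th:main}}

By dominated convergence, $f_r\to f$ in $\Apq$ as $r\to1^-$. In particular the polynomials are dense.

Let $g\in Y_p[\om,q]$, and suppose first that $f$ is analytic in a neighbourhood of $\overline\D$. Since $\sum_n\varphi_n^2=1$ and $\gamma=\frac1q+\tau$,
$$\sum_{k=0}^\infty\widehat f(k)\overline{\widehat g(k)}\,m(k)^\gamma=\sum_{n=0}^\infty\big\langle\varphi_n(D)E_n^{1/q}f,\ b_n(D)E_n^\tau g\big\rangle_{H^2},$$
and the series converge absolutely. By Proposition~\ref{pr:local}(a), H\"older's inequality (or $\ell^q\subset\ell^1$ if $q\le1$), and Proposition~\ref{pr:dec}(i) and (iv), the modulus of this sum is
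$$\lesssim\sum_n\|\varphi_n(D)E_n^{1/q}f\|_{H^p}\|E_n^\tau g\|_{Y_p}\lesssim\|f\|_{\Apq}\|g\|_{Y_p[\om,q]}.$$
For general $f\in\Apq$, apply this to $f_r-f_s$ and to $f_r$. It follows that the limit $L_g(f)$ exists and that $\|L_g\|\lesssim\|g\|_{Y_p[\om,q]}$. Testing on monomials shows that $g\mapsto L_g$ is injective.

Conversely, let $L\in(\Apq)^*$, and define $g$ by $\overline{\widehat g(k)}=L(z^k)/m(k)^\gamma$. Then $|\widehat g(k)|\le\|L\|m(k)^{-\tau}$, so $g\in\Hol$ by \eqref{eq:subexp}. The polynomial
$$H_n(z)=\sum_{k\in J_n}e^{-\ell_n(k)/q}\,m(k)^\gamma\,\widehat g(k)z^k$$
satisfies
$$\langle F,H_n\rangle_{H^2}=L(E_n^{-1/q}F)\ \text{ for }F\in\PP_n,\qquad E_n^{-\tau}b_n^*(D)H_n=\varphi_n^2(D)g.$$
Let $N_n$ be the maximum of $|L(E_n^{-1/q}F)|$ over $F\in\PP_n$ with $\|F\|_{H^p}\le1$. Choose such an $F_n$ with $L(E_n^{-1/q}F_n)=N_n$. For every finitely supported sequence $s_n\ge0$, Proposition~\ref{pr:dec}(ii) gives
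$$\sum_ns_nN_n=L\Big(\sum_ns_nE_n^{-1/q}F_n\Big)\lesssim\|L\|\,\|\{s_n\}\|_{\ell^q}.$$
Hence $\|\{N_n\}\|_{\ell^{q'}}\lesssim\|L\|$. By Proposition~\ref{pr:local}(b), $\|b_n^*(D)H_n\|_{Y_p}\lesssim N_n$. So Proposition~\ref{pr:dec}(iii) yields
$$\Big\|\sum_{n=0}^M\varphi_n^2(D)g\Big\|_{Y_p[\om,q]}\lesssim\|L\|,\qquad M\ge0.$$
For each $r<1$, \eqref{eq:monomial} shows that $\sum_{n\le M}\varphi_n^2(D)g_r\to g_r$ in $Y_p$. Letting $M\to\infty$, with Fatou's lemma if $q>1$, we obtain $\|g\|_{Y_p[\om,q]}\lesssim\|L\|$. Finally $L=L_g$, since these continuous functionals agree on polynomials.\qed

\section{Boundedness of $P_{\om,q}$ and $P_\om$, and the role of $\DD$}\label{s:proj}

\begin{proof}[Proof of Theorem~\ref{th:proj}(i)]
Let $F\in\Lpq\subset L^1_\om$ and $f=P_{\om,q}F$. Then $\widehat f(k)=O(1/m(k))$, so $f\in\Hol$. Polar coordinates show that $f=F$ when $F$ is analytic. For $g\in H^{p'}[\om,q]$ and $s<1$, termwise integration gives
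$$L_g(f_s)=\int_0^1\frac1{2\pi}\int_0^{2\pi}F(re^{i\theta})\,\overline{g(sr^{q-1}e^{i\theta})}\,d\theta\ r\om(r)\,dr.$$
By H\"older's inequality in each variable, $|L_g(f_s)|\le\|F\|_{\Lpq}\|g\|_{H^{p'}[\om,q]}$. Theorem~\ref{th:main}(i) and the Hahn--Banach theorem give $\|f_s\|_{\Apq}\le C(p,q)\|F\|_{\Lpq}$. Now let $s\to1^-$.
\end{proof}

From here on, constants may depend on $\om$. Log-convexity of the moments gives $\om_{x+1}\asymp\om_x$, $x\ge0$, for every radial weight. We also use the known fact that $\om\in\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge1$; see \cite[Lemma~2.1]{Pel} and \cite{PR}. The implication (iii)$\Rightarrow$(i) below is due to Li and Wang \cite[Section~2]{LW} when $(a,b,c)=(p',2,p)$, and we follow their method.

\begin{lemma}\label{le:three}
For a radial weight $\om$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\om\in\DD$;
\item[(ii)] $\rho(k)\gtrsim k+1$ for all integers $k\ge0$;
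\item[(iii)] there are $0<a<c$ and $0<\vartheta<1$ such that, with $b=\vartheta a+(1-\vartheta)c$, we have $\om_{ak}^\vartheta\,\om_{ck}^{1-\vartheta}\lesssim\om_{bk}$ for all large integers $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) holds, then $\Delta(x,x/2)\le\Phi(x/2)-\Phi(x)\lesssim1$. Convexity in the second variable gives $h(x)\gtrsim x$, and hence (ii). If (ii) holds, there is $\varepsilon\in(0,1)$ with $\Delta(k,\varepsilon k)\le\log2$ for large $k$. This is (iii) with $a=q(1-\varepsilon)$, $c=q(1+\varepsilon)$ and $\vartheta=\frac12$.

Assume (iii). The function $\Omega(x)=\log\om_x$ is convex, and $\Omega'(x)\to0$ as $x\to\infty$. For large $k$,
\begin{multline*}
\int_{ak}^{ck}\min\{\vartheta(y-ak),(1-\vartheta)(ck-y)\}\,\Omega''(y)\,dy\\
=\vartheta\,\Omega(ak)+(1-\vartheta)\,\Omega(ck)-\Omega(bk)\lesssim1.
\end{multline*}
Fix $a<a_1<c_1<c$ and $1<\kappa<c_1/a_1$. The minimum above is $\gtrsim k$ on $[a_1k,c_1k]$. For large $x$ and $k=\lfloor x/a_1\rfloor$, this interval contains $[x,\kappa x]$. Hence $\Omega'(\kappa x)-\Omega'(x)\lesssim1/x$. Summing over $x,\kappa x,\kappa^2x,\dots$ gives $-\Omega'(x)\lesssim1/x$. Thus $\Omega(x)-\Omega(2x)\lesssim1$, and (i) follows.
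\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}(ii)]
Sufficiency follows from part (i) if $q=2$, and from Theorem~\ref{th:MP} if $\om\in\DD$. For necessity we use the test functions $F(re^{i\theta})=r^{(q'-1)k}e^{ik\theta}$, as in \cite{LW}. They satisfy
$$\|F\|_{\Lpq}=\om_{q'k+1}^{1/q},\qquad P_\om F(z)=\frac{\om_{q'k+1}}{\om_{2k+1}}z^k.$$
If $P_\om$ is bounded, then $\om_{qk}^{1/q}\om_{q'k}^{1/q'}\lesssim\om_{2k}$. For $q\ne2$ this is condition (iii) of Lemma~\ref{le:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(i) By Theorem~\ref{th:MP}, only necessity has to be proved. We have $\|z^k\|_{Y_p[\om,q]}\le m(k)^\tau\|z^k\|_{Y_p}$. So, by Theorem~\ref{th:main} and \eqref{eq:monomial}, the functional $f\mapsto\widehat f(k)$ has norm $\lesssim\rho(k)^\alpha\om_{qk}^{-1/q}$ on $\Apq$. If \eqref{eq:MP} holds, this functional is represented there by $z^k/a_k$. Hence
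\begin{equation}\label{eq:test}
\om_{qk}^{1/q}\,\|z^k\|_{Z_p(q',\om)}\lesssim a_k\,\rho(k)^\alpha.
\end{equation}
Recall that $\|z^k\|_{Z_p}\asymp1$ and $\sigma_k\asymp(k+1)^{-\alpha}$. Put $\varepsilon_k=(\rho(k)/(k+1))^\alpha\le1$.

If $q>1$, H\"older's inequality and \eqref{eq:test} give
$$\om_{2k}\le\om_{qk}^{1/q}\,\om_{q'k}^{1/q'}\lesssim\varepsilon_k\,\om_{2k}.$$
So condition (ii) of Lemma~\ref{le:three} holds if $p<1$, and condition (iii) holds if $q\ne2$.

Let $q\le1$, and put $W(x)=\max_{0\le r\le1}r^x\omg(r)\le\om_x$. Let $r_k$ maximize $r^k\omg(r)\,(r^{qk}\omg(r))^{\frac1q-1}$ on $[0,1]$. Then \eqref{eq:test} gives
$$\om_{qk}^{1/q}\,W(k)\lesssim\varepsilon_k\int_0^1r^{2k}\omg(r)^{1/q}\om(r)\,dr\le\varepsilon_k\,\om_{qk}\,r_k^k\omg(r_k)\big(r_k^{qk}\omg(r_k)\big)^{\frac1q-1}.$$
Equivalently,
$$1\lesssim\varepsilon_k\cdot\frac{r_k^k\,\omg(r_k)}{W(k)}\cdot\Big(\frac{r_k^{qk}\,\omg(r_k)}{\om_{qk}}\Big)^{\frac1q-1}.$$
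The three factors are at most $1$, so each is bounded below. If $p<1$, the first factor gives condition (ii) of Lemma~\ref{le:three}. If $q<1$, the third gives $\om_{qk}\lesssim r_k^{qk}\omg(r_k)\le W(qk)$. Choosing $k$ with $x\le qk\le x+1$, we deduce that $\om_x\lesssim W(x)$ for all $x\ge0$. The second factor then gives $\om_k\lesssim r_k^k\omg(r_k)$. Therefore
$$\om_{qk}\,\om_k\lesssim\big(r_k^{(1+q)k/2}\,\omg(r_k)\big)^2\le\om_{(1+q)k/2}^2,$$
which is condition (iii) of Lemma~\ref{le:three}.

(ii) For $q=2$ and $p\ge1$, the pairings in \eqref{eq:MP} and in Theorem~\ref{th:main} coincide. Also $X(2,\om)=X[\om,2]$ with equivalent norms, because $\|g_r\|_X$ is nondecreasing in $r$. So (ii) is a case of Theorem~\ref{th:main}(i).

(iii) It suffices to find a weight for which the norms of $\BMOA[\om,2]$ and $\BMOA_\rho[\om,2]$ are not equivalent on polynomials. Take
$$\om=\sum_{l=0}^\infty e^{-2^{l+1}}\chi_{[0,\,\exp(-2^{-l})]}.$$
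With $y=2x+2$ we have $m(x)=y^{-1}\sum_l\exp(-2^{l+1}-2^{-l}y)$. The ratio of the $l$th term to the preceding one is $\exp(2^{-l}(y-4^l))$. So for $4^i\le y\le4^{i+1}$ the sum is comparable to its $i$th term. With $\xi_i=4^i/2-1$, this means that, uniformly in $i\ge1$,
$$\Phi(x)=-\log y-2^{i+1}-2^{-i}y+O(1),\qquad\xi_i\le x\le\xi_{i+1}.$$

Let $i$ be large. For $s\le\xi_i/2$ we get $\Delta(\xi_i,s)=2^{1-i}s+O(1)$, and so $\rho(\xi_i)\lesssim2^i$. Since $\xi_{i+1}-\xi_i\asymp4^i$, it follows from \eqref{eq:slow} that $[\xi_i,\xi_{i+1}]$ contains $\gtrsim i$ of the points $\lambda_j$.

The same interval contains only $O(1)$ of the points $x_n$. Indeed, suppose that it contains $x_{n-l}$ and $x_{n+l}$. By Lemma~\ref{le:polygon}(iii), $\Phi-\ell_n\ge4l-9$ at both points. But $\Phi-\ell_n$ vanishes at $x_n$ and is within $O(1)$ of an affine function on $[\xi_i,\xi_{i+1}]$. Hence $l\lesssim1$.

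Consequently there are $n$, $j_0$ and $M\gtrsim i$ with
$$[\lambda_{j_0},\lambda_{j_0+2M}]\subset[x_n,x_{n+1}]\cap[\xi_i,\xi_{i+1}].$$
For $0\le l<M$ choose an integer $k_l\in[\lambda_{j_0+2l},\lambda_{j_0+2l+2})$, and let $F(z)=\sum_lz^{k_l}\in\PP_n$. Each $S_j$ contains at most two of the $k_l$. So $\sum_j|\psi_j(D)F|^2\le2M$ on $\T$, and $\|F\|_{\BMOA_\rho}\le\sqrt{2M}$. On the other hand $k_l\asymp4^i$, so
$$\|F\|_{\BMOA}\gtrsim\|F\|_{\B}\ge4^{-i}F'(1-4^{-i})\gtrsim M.$$
By Proposition~\ref{pr:dec}(i) and (iii), the polynomial $g=E_n^{-1/2}F$ satisfies
$$\|g\|_{\BMOA[\om,2]}\gtrsim M,\qquad\|g\|_{\BMOA_\rho[\om,2]}\lesssim\sqrt M.$$
Letting $i\to\infty$ completes the proof.
\end{proof}

\end{document}
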